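# The weight spectrum of an optimum distribution by one substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skriganov showed that optimum distributions in the unit cube are exactly the maximum distance separable (MDS) codes in the Niederreiter–Rosenbloom–Tsfasman metric, and he determined their weight spectra. We give a short, self-contained proof for every alphabet size and without assuming linearity. The spectrum is obtained from the size of a sphere, written as a polynomial in the alphabet size, by one linear substitution. A telescoping sum replaces the inclusion–exclusion computation of earlier proofs.

## 1. The theorem

Fix integers $q\ge2$, $n,s\ge1$ and $0\le k\le ns$, and put
$$d=ns-k+1.$$
A *word* is an $n\times s$ matrix $x=(x_{ji})$ with entries in $\{0,\dots,q-1\}$. We identify it with the point of $[0,1)^n$ whose $j$-th coordinate is $\sum_{i=1}^s x_{ji}q^{i-s-1}$. The last entries of a row are thus its leading digits.

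A *profile* is a vector $b\in\{0,\dots,s\}^n$, and its *weight* is $|b|=b_1+\dots+b_n$. Profiles are ordered coordinatewise. For words $x,y$, let $\beta(x,y)$ be the profile whose $j$-th entry is the largest $i$ with $x_{ji}\ne y_{ji}$, or $0$ if the $j$-th rows agree. The Niederreiter–Rosenbloom–Tsfasman distance [9, 11] is
$$\rho(x,y)=|\beta(x,y)|.$$
When the digits label the elements of $\mathbb F_q$, this is the distance $\rho(x-y)$ of [13].

A *box of type $b$* is a set of words obtained by prescribing the entries $x_{ji}$ with $i>b_j$ and leaving the other $|b|$ entries free. Geometrically, it consists of the words in an elementary box
$$\prod_{j=1}^n\big[m_jq^{b_j-s},\,(m_j+1)q^{b_j-s}\big)$$
of volume $q^{|b|-ns}$. By definition,
$$x\text{ and }y\text{ lie in the same box of type }b\iff\beta(x,y)\le b.\tag{1}$$

Let $C$ be a set of $q^k$ words. It is an *optimum distribution* if every box of volume $q^{-k}$, that is, every box with $|b|=d-1$, contains exactly one word of $C$. It is an *MDS code* if its minimum distance is $d$. By convention, a one-word code has minimum distance $ns+1$.

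Let $\sigma_s(l,r)$ be the number of ways to write $r$ as an ordered sum of $l$ integers from $\{1,\dots,s\}$.

**Theorem** (Skriganov [13, Theorems 2.1 and 3.1]; arbitrary alphabets in [4]). *Let $C$ be a set of $q^k$ words.*

**(A)** *$C$ is an optimum distribution if and only if it is an MDS code.*

**(B)** *Suppose that it is. Fix any $c\in C$ and let $w_r=\#\{x\in C:\rho(x,c)=r\}$. Then $w_0=1$, $w_r=0$ for $0<r<d$, and for $d\le r\le ns$,*
$$w_r=\sum_{l=1}^n\binom nl\sigma_s(l,r)\sum_{t=0}^{r-d}(-1)^t\binom lt\big(q^{r-d+1-t}-1\big),\tag{2}$$
$$w_r=(q-1)\sum_{l=1}^n\binom nl\sigma_s(l,r)\sum_{t=0}^{r-d}(-1)^t\binom{l-1}t q^{r-d-t}.\tag{3}$$
*In particular, the spectrum does not depend on $c$.*

Part (B) is the main result of [13] on weight spectra, and part (A) is the characterization on which it rests. We prove both from the definitions.

## 2. Earlier proofs and what is new

For $s=1$, part (B) is the classical weight distribution of MDS codes in the Hamming metric [7, Chapter 11, Theorem 6].

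Skriganov's proof [13, §3.3] cuts a sphere into fragments and writes each fragment as a box minus a union of boxes. It then computes all intersections of these boxes and applies inclusion–exclusion. The resulting sum is split into two ranges and simplified with two binomial identities. Dougherty and Skriganov [4] extended the theorem to arbitrary alphabets, and Hyun and Kim [5] extended it to poset metrics.

The shortest earlier proof that I know is that of Kim, Kim and Hyun [6, §IV]. It treats linear poset codes and gives the analogue of (2). It quotes an alternating-sum formula for the number of codewords with a given support, and takes the required matroid ranks from a lemma of [1]. It then splits the sum, shows that one part vanishes, and reindexes the other.

For related codes, Barg and Purkayastha [1] use inclusion–exclusion. Ravagnani [10] and, most recently, Martínez-Peñas [8, §5] work with Möbius functions of support lattices.

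**What is new** is the proof of (B), together with the following form of the answer. Define a linear map $L:\mathbb Z[X]\to\mathbb Z$ by
$$L(X^m)=\begin{cases}q^{m-d+1}-1,&m\ge d,\\0,&0\le m<d.\end{cases}$$
Let $S_r(X)$ be the size of a sphere of radius $r$ over an alphabet of $X$ letters. We show that
$$\boxed{\,w_r=L(S_r)\quad\text{for }r\ge1.\,}\tag{4}$$
Formulas (2) and (3) are two expansions of (4).

The proof computes no intersections of boxes and no Möbius function. It uses no inversion formula and never splits or recombines an alternating sum. It needs no field, group or matroid. Its only tools are the pigeonhole principle, a telescoping sum and the binomial theorem.

**Borrowed ideas.** The pigeonhole argument in part (A) and Step 1 is the standard one [11, 13]. Leaving the centre out of the count also appears in [1]. Applying a linear functional to a polynomial counting identity is Rota's device [12]. Treating the alphabet size as a variable is familiar from the critical theorem of Crapo and Rota [2]. For linear codes with $s=1$, (4) amounts to that theorem combined with the known characteristic polynomial of a uniform matroid. I have not seen (4), or the argument below, in the literature on Skriganov's theorem.

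## 3. The proof

### Part (A)

A profile has weight less than $d$ exactly when it is $\le$ some profile of weight $d-1$. So by (1), the words of $C$ have pairwise distances at least $d$ if and only if every box with $|b|=d-1$ contains at most one of them. The boxes of one such type partition the words into $q^k=|C|$ classes. Hence "at most one in each" is equivalent to "exactly one in each".

The minimum distance cannot exceed $d$. Indeed, if $k\ge1$, a type of weight $d$ has only $q^{k-1}$ boxes, so two words of $C$ share one. ∎

### Part (B)

Let $N(b)$ be the number of words $x\in C\setminus\{c\}$ with $\beta(x,c)=b$.

**Step 1: count in a box.** Consider the box of type $b$ containing $c$. If $|b|<d$, it contains no other word of $C$. If $|b|\ge d$, prescribing $|b|-d+1$ further digits cuts it into $q^{|b|-d+1}$ boxes of volume $q^{-k}$, each containing one word of $C$. In both cases, (1) gives
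$$\sum_{a\le b}N(a)=L\big(X^{|b|}\big).\tag{5}$$
These equations determine $N(b)$ by induction on $|b|$.

**Step 2: exhibit the solution.** Put $p_0=1$ and $p_i=X^i-X^{i-1}$ for $i\ge1$, and let $P_b=p_{b_1}\cdots p_{b_n}$. By telescoping,
$$\sum_{a\le b}P_a=\prod_{j=1}^n(p_0+\dots+p_{b_j})=X^{|b|}.\tag{6}$$
Applying $L$ shows that the numbers $L(P_a)$ also satisfy (5). Therefore
$$N(b)=L(P_b).\tag{7}$$

**Step 3: expand.** Let $b$ have weight $r\ge1$ and exactly $l$ nonzero entries. There are $\binom nl\sigma_s(l,r)$ such profiles, and each has
$$P_b=X^{r-l}(X-1)^l=\sum_{t=0}^{l}(-1)^t\binom lt X^{r-t}=\sum_{t=0}^{l-1}(-1)^t\binom{l-1}t\,p_{r-t}.$$
Apply $L$ and sum over the profiles of weight $r$. The first expansion gives (2). The second gives (3), because $L(p_m)=(q-1)q^{m-d}$ for $m\ge d$ and $L(p_m)=0$ for $m<d$. The values of $w_r$ for $r<d$ follow from the minimum distance. ∎

This completes the proof of the theorem. Nothing below is needed for it.

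## 4. Consequences

**The sphere formula.** Over an alphabet of $X$ letters, $p_i$ counts the rows at distance $i$ from a given row. Hence $S_r=\sum_{|b|=r}P_b$, and (7) gives (4). With $L$ applied to each coefficient of $z$, the whole weight enumerator is
$$\sum_r w_rz^r=1+L\Big[\big(1+(X-1)(z+Xz^2+\dots+X^{s-1}z^s)\big)^n\Big].$$

**An example.** Take $q=n=s=k=2$, so that $d=3$, $L(X^3)=1$ and $L(X^4)=3$. Then
$$w_3=L\big(2X(X-1)^2\big)=2,\qquad w_4=L\big(X^2(X-1)^2\big)=3-2=1.$$
This agrees with the optimum distribution $\{(0,0),(\frac14,\frac12),(\frac12,\frac14),(\frac34,\frac34)\}$, whose nonzero points have weights $3,3,4$.

**The existence condition.** Suppose that an optimum distribution exists with $k\ge2$. Then $d+1\le ns$, so some profile $b$ of weight $d+1$ has exactly $l=\min(n,d+1)$ nonzero entries. Step 3 gives $N(b)=(q-1)(q+1-l)$. Since $N(b)\ge0$,
$$\min(n,d+1)\le q+1.$$
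In particular, $q\ge n-1$ whenever $2\le k\le n(s-1)+2$. This range contains $k=st$ for fixed $1\le t\le n-1$ and all large $s$. We thus recover [13, Proposition 3.1] without the asymptotics of $\sigma_s$ used there.

## 5. The same proof in other metrics

Step 2 only requires counting the words with a given support in the *whole space*. In the following two settings that count is again a direct product formula, so the Möbius function of the support lattice is never needed.

**Poset metrics** [5, 6]. A word has $M$ letters from an alphabet of size $q$, indexed by a finite poset. The support of $x$ relative to $y$ is the order ideal $U$ generated by the positions where they differ. Their distance is $|U|$. If $U$ has $l$ maximal elements, put
$$P_U=X^{|U|-l}(X-1)^l.$$

**The ordered sum-rank metric** [8]. Let $p$ be a prime power and $q=p^m$. A word is a family $(x_{ji})$, with $1\le j\le n$ and $1\le i\le s$, where $x_{ji}$ is an $m\times\nu_j$ matrix over $\mathbb F_p$. Put $M=s\sum_j\nu_j$. A support is an $n$-tuple $U$ of chains of subspaces
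$$0=U_{j0}\subseteq U_{j1}\subseteq\dots\subseteq U_{js}\subseteq\mathbb F_p^{\nu_j}.$$
Supports are ordered by componentwise inclusion. Write $u_{ji}=\dim U_{ji}$ and $|U|=\sum_{j,i}u_{ji}$. In the support of $x$ relative to $y$, the space $U_{ji}$ is spanned by the rows of $x_{j1}-y_{j1},\dots,x_{ji}-y_{ji}$. The distance is again $|U|$. Put
$$P_U=\prod_{j=1}^n\prod_{i=1}^s\Big(X^{u_{j,i-1}}\prod_{0\le h<u_{ji}-u_{j,i-1}}(X-p^h)\Big).$$

**Proposition.** *In either setting, let $0\le k\le M$ and $d=M-k+1$, and define $L$ as before. Let $C$ consist of $q^k$ words with pairwise distances at least $d$, and let $c\in C$. Then exactly $L(P_U)$ words of $C\setminus\{c\}$ have support $U$ relative to $c$.*

*Proof.* It suffices to check the analogues of (5) and (6).

For (5), call two words $U$-equivalent if their relative support is $\le U$. For posets, this means that they agree outside $U$. In the second setting, it means that the rows of every $x_{ji}-y_{ji}$ lie in $U_{ji}$. Both are equivalence relations with classes of size $q^{|U|}$.

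If $|U|<d$, the class of $c$ contains no other codeword. Otherwise choose $V\le U$ with $|V|=d-1$. To find $V$, repeatedly delete a maximal element of the ideal, or replace the first nonzero member of a chain by a hyperplane in it. Each of the $q^k$ classes for $V$ contains at most one codeword, hence exactly one. The $U$-class of $c$ is a union of $q^{|U|-d+1}$ of these classes. This proves (5).

For (6), we show that $P_U(q)$ counts all words with support exactly $U$ relative to a fixed word. For posets, the letters must differ from the fixed word at the maximal elements of $U$, are free elsewhere in $U$, and are fixed outside $U$.

In the second setting, take the fixed word to be $0$. The $m$ rows of $x_{ji}$ must lie in $U_{ji}$ and span it modulo $U_{j,i-1}$. If this quotient has dimension $e$, their images form an $m\times e$ matrix with independent columns. There are $\prod_{0\le h<e}(q-p^h)$ such matrices, each with $q^{u_{j,i-1}}$ lifts. Multiplying over $j$ and $i$ gives $P_U(q)$.

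Thus $\sum_{V\le U}P_V=X^{|U|}$ holds at every integer $X\ge2$ in the first setting, and at every $X=p^m$ with $m\ge1$ in the second. It is therefore a polynomial identity. Apply $L$ and use induction on $|U|$ as before. ∎

The distributions in the proposition are known. They include those of MDS poset codes [5], maximum rank distance codes [3] and maximum ordered sum-rank distance codes [8]. The contribution here is their common derivation.
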